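\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate,a4}
\newtheorem{theo}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Ss}{{\mathbb S}}
\newcommand{\Pp}{{\cal P}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\eps}{\epsilon}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{The singularities in the critical set of\\ semilinear elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the singularities of $F(u)=-\Delta u+f(u)$ on a bounded smooth domain or compact manifold of dimension $d$, both the domain and the nonlinearity being fixed. For $d\ge2$ we show that $F$ exhibits every function singularity of finite Milnor number if and only if $f'$ is unbounded below. Any finite list of singularities then occurs among the solutions of a single equation $F(u)=h$, and is versally unfolded by $h$. If $d\ge3$ and $f'$ is surjective, all of them occur with Morse index $2$, and this number is optimal. For the periodic Sturm--Liouville operator with a polynomial nonlinearity whose derivative is unbounded below, the singularities of finite Milnor number which occur are exactly those of corank at most $2$.
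\end{abstract}

{\noindent\bf MSC-class:} 35J61; 58K05; 34B15; 47J15.

\section{Introduction}

Solutions of a nonlinear Fredholm equation $F(u)=h$ are created and destroyed at the critical set of $F$, in a way which depends on the kind of singularity found there. A geometric description of $F$ therefore requires a list of its singularities. In this paper we obtain this list, up to singularities of infinite codimension, for a large class of semilinear elliptic operators.

More precisely, let $M$ be a compact connected Riemannian manifold of dimension $d$ with smooth, possibly empty, boundary. For a smooth $f:\RR\to\RR$ consider
\[ F:X\to Y,\qquad F(u)=-\Delta u+f(u), \]
where $Y=L^{d+1}(M)$ and $X\subset C^1(M)$ consists of the functions in $W^{2,d+1}(M)$ which vanish on $\partial M$. The solutions we construct are smooth, so the choice of spaces is immaterial. The \emph{corank} and the \emph{index} of $u$ are the nullity and the number of negative eigenvalues of $L_u=-\Delta+f'(u)$. The critical set consists of the points of positive corank.

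When $f$ is convex and interacts only with the first eigenvalue, $F$ is a global fold, by the work of Ambrosetti and Prodi and of Berger and Church (\cite{AP}, \cite{BC}). Later work found global cusps (\cite{CDT}) and, for suitable nonlinearities, swallowtails and butterflies (see \cite{MST} for first order operators and the recent survey \cite{CR}). Less is known when $f'$ crosses infinitely many eigenvalues. McKean and Scovel (\cite{MS}, \cite{Mc}) described the singularities, all of corank one, of $-u''+u^2/2$ on an interval. This is the closest earlier work, and for that operator we claim nothing new. For $d=1$ and generic $f$, Burghelea, Saldanha and Tomei showed that the critical set is a union of hyperplanes under Dirichlet conditions (\cite{BST1}) and, if $f'$ is surjective, of a hyperplane and cones under periodic conditions (\cite{BST}). They single out the stratification of the critical set by singularity type as the natural further goal (see also \cite{ST}). We shall see that this stratification is as complicated as it could be.

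We now define the type of a singularity. The solutions of $F(u)=h$ are the critical points of
\[ E_h(u)=\int_M \tfrac12|\nabla u|^2+P(u)-hu,\qquad P'=f. \]
Near a solution $u$, Lyapunov--Schmidt reduction replaces $E_{h+k}$ by a function $\Phi(x,k)$ of $x\in\ker L_u$. Two function germs at critical points are \emph{equivalent} if they differ by a change of coordinates and an additive constant. They are \emph{stably equivalent} if they become equivalent after adding nondegenerate quadratic forms in new variables. We say that $u$ has \emph{type} $g$ if $\Phi(\cdot,0)$ is stably equivalent to $g$. The corank of $g$ is the nullity of its Hessian.

A germ $g$ is \emph{finite} if the ideal $J(g)$ generated by its partial derivatives has finite codimension (the Milnor number) in the ring $\cal E$ of smooth germs. The remaining germs form a set of infinite codimension. Solutions $u_1,\dots,u_l$ of $F(u)=h$, with reductions $\Phi_i$, are \emph{versally unfolded} if the linear map
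\[ C^\infty(M)\to\bigoplus_i {\cal E}/\big(\RR+J(\Phi_i(\cdot,0))\big),\qquad k\mapsto\big(\partial_k\Phi_i(\cdot,0)\,k\big)_i \]
is surjective. By the versality theorem (\cite{AGV}), all small deformations of the $l$ germs are then obtained, independently, by varying $h$. For instance, a versally unfolded point of type $x^{j+2}$ is a Morin singularity of order $j$: a fold for $j=1$, a cusp for $j=2$.

\begin{theo}\label{main}
Let $d\ge2$ and let $f$ be smooth. The following are equivalent.
\begin{enumerate}[(a)]
\item The derivative $f'$ is unbounded below.
\item Every finite germ is the type of some $u\in X$.
\item For any finite germs $g_1,\dots,g_l$ there is a smooth $h$ such that $F(u)=h$ has distinct, smooth, versally unfolded solutions $u_1,\dots,u_l$ of types $g_1,\dots,g_l$.
\end{enumerate}
\end{theo}

No genericity, growth or analyticity hypothesis is made. Each of the operators $-\Delta u+u^2$, $-\Delta u-u^3$ and $-\Delta u-e^u$, on any one smooth planar domain, thus contains the whole local theory of finite function singularities, with all its moduli and adjacencies. In particular uncountably many types occur. The theorem is an analogue, for a single differential operator, of Vakil's Murphy's law for moduli spaces (\cite{Va}).

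One might expect complicated singularities to require a large index. In dimension at least three this is not so.

\begin{theo}\label{index}
If $d\ge3$ and $f'$ is surjective, the solutions $u_i$ in Theorem \ref{main}(c) may be taken with any prescribed indices $m_i\ge2$. The number $2$ is optimal: for $f(x)=x^2$, no point of index $0$ or $1$ has type $x_1^4+\dots+x_8^4$.
\end{theo}

In dimension one the corank is bounded, and for the usual nonlinearities this is the only restriction. Call $f$ \emph{steep} if there are $a_j\in\RR$, $s_j>0$ and $\omega_j\to\infty$ such that $\omega_j^{-2}f'(a_j+s_jx)$ converges in $C^\infty_{\rm loc}(-1,1)$ to a negative nonconstant function. Every polynomial whose derivative is unbounded below is steep (take $a_j=\pm j$, $s_j=j$), and so is $-e^x$.

\begin{theo}\label{ode}
Let $M$ be a circle (resp.\ an interval) and let $f$ be steep. A finite germ is the type of some $u\in X$ if and only if its corank is at most $2$ (resp.\ $1$). Statement (c) of Theorem \ref{main} holds for any list of such germs.
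\end{theo}

The proofs also give a model for the stratification. Let $J_{n,r}$ be the space of polynomials on $\RR^n$ with terms of degrees $2,\dots,r$. For every $r\ge2$ and every corank $n$ allowed by Theorem \ref{main} or \ref{ode}, some open subset of $X$ is diffeomorphic to the product of $J_{n,r}$ with a ball in a Banach space, the first coordinate being the $r$-jet of the reduced energy up to equivalence (Proposition \ref{consequences}(b)). For $n=r=2$ the critical set in this model is a cone, as in \cite{BST}. We do not determine the global topology of the strata, nor whether steepness can be weakened to (a) when $d=1$.

Arbitrary jets have been realized on center manifolds of parabolic equations by Pol\'a\v cik and others (\cite{Po}, \cite{PR}, \cite{DP}). There the nonlinearity is chosen to fit the jet. Here $f$ is given, and may have no derivatives of order higher than two. We use only the cubic part of the energy: terms of higher order are produced by the interaction of many auxiliary eigenfunctions with eigenvalues near zero.

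Section 2 introduces universal points and shows that they exist whenever the right-hand side controls the $3$-jet of the energy on a large kernel. Section 3 constructs potentials with large kernels. In Section 4 we obtain control of the $3$-jet by giving $u$ jump discontinuities; as in \cite{BST}, we work first with a discontinuous $u$, obtained from a right inverse of $f'$, and smooth it afterwards. In dimension one there are no large kernels, and Section 5 uses instead an extension of the monodromy map to jets. The theorems are proved in Section 6.

\section{Universal points}

By a \emph{family} $\Psi(v,k)$ we mean either a smooth function of two finite dimensional variables or, for $u\in L^\infty(M)$, the function
\[ \Psi_u(v,k)=\int_M\tfrac12|\nabla v|^2+P(u+v)-P(u)-f(u)v-kv. \]
Here $v\in X$, and $k$ lies in a finite dimensional subspace of $C^\infty(M)$ which we enlarge as needed. The $L^2$ gradient of $\Psi_u(\cdot,k)$ is $F_u(v)-k$, where
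\[ F_u(v)=-\Delta v+f(u+v)-f(u). \]
If $u\in X$, then $\Psi_u(v,k)$ differs from $E_{F(u)+k}(u+v)$ by a function of $k$.

Let $\pi$ be an affine surjection onto $\RR^n$ with $\pi(v_0)=0$. On $X$, its linear part is required to consist of $L^2$ products with elements of $X$. Suppose that $v_0$ is a nondegenerate critical point, of index $m$, of the restriction of $\Psi(\cdot,k_0)$ to $\pi^{-1}(0)$. The implicit function theorem continues $v_0$ to a critical point $v(x,k)$ of $\Psi(\cdot,k)$ on $\pi^{-1}(x)$. We call $\Phi(x,k)=\Psi(v(x,k),k)$ a \emph{reduction of index $m$}.

We recall the standard properties of this construction. Critical points of $\Phi(\cdot,k)$ correspond to those of $\Psi(\cdot,k)$ near $v_0$, with the same nullity and with index lower by $m$. A reduction of a reduction is a reduction, and the indices add. By the splitting lemma, type and versality may be read from any reduction. Finally,
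\begin{equation}\label{envelope}
\partial_k\Phi(x,k)=(\partial_k\Psi)(v(x,k),k).
\end{equation}

Let $\Pp_{n,r}$ be the space of polynomials on $\RR^n$ of degree at most $r$ without constant term. Write $j^r$ for the Taylor polynomial at $0$ with the constant term removed. For $r\ge2$, the point $(v_0,k_0)$ is \emph{$r$-universal of corank $n$ and index $m$} if, for some reduction as above,
\[ k\mapsto j^r\Phi(\cdot,k)\in\Pp_{n,r} \]
vanishes at $k_0$ and is a submersion there. For $\Psi_u$, formula (\ref{envelope}) shows that the submersion condition holds for a suitable parameter space exactly when the Taylor coefficients of $x\mapsto v(x,k_0)$ of degrees $1,\dots,r$ are linearly independent functions on $M$. If $u\in X$ is smooth and $(v_0,k_0)$ is universal for $\Psi_u$, we call $u+v_0$ a universal point of $F$.

\begin{lemma}\label{persist}
Fix $n$, $r$ and $m$.
\begin{enumerate}[(a)]
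\item If finite dimensional families $\Psi_j$ converge to $\Psi$ in $C^\infty$ near a universal point of $\Psi$, then $\Psi_j$ has a universal point for large $j$.
\item If $\Psi_u$ has a universal point for some $u\in L^\infty(M)$, then $F$ has one.
\end{enumerate}
\end{lemma}

\pf In (a), reduce all the families with the same $\pi$. The reductions converge in $C^\infty$, and a zero of a submersion persists. In (b), take uniformly bounded smooth $u_j$, vanishing near $\partial M$, with $u_j\to u$ in $Y$. Then $F_{u_j}\to F_u$ as maps $X\to Y$, with all derivatives, uniformly on bounded sets. The Hessians converge as forms on $H^1_0$, so the index is preserved. The argument of (a) now applies. \qed

Universal points reproduce every polynomial at a small scale. Let $\Phi$ be the reduction at an $r$-universal point. Choose a smooth map $p\mapsto k(p)$, defined near $0\in\Pp_{n,r}$, with $k(0)=k_0$ and $j^r\Phi(\cdot,k(p))=p$. Set $p_\delta(x)=\delta^{r+1/2}p(x/\delta)$ and
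\[ \Phi_\delta(x,p)=\delta^{-r-1/2}\big(\Phi(\delta x,k(p_\delta))-\Phi(0,k(p_\delta))\big). \]
The linear map $p\mapsto p_\delta$ has norm $O(\delta^{1/2})$. By Taylor's formula,
\begin{equation}\label{zoom}
\Phi_\delta(x,p)\to p(x)\quad\text{in }C^\infty_{\rm loc}(\RR^n\times\Pp_{n,r})\text{ as }\delta\to0.
\end{equation}

\begin{fact}[Finite determinacy, \cite{AGV}]\label{det}
If $g$ is finite and $s$ is large, every germ $\tilde g$ with the same $s$-jet is equivalent to $g$, and $J(\tilde g)$ contains all germs which are $O(|x|^{s+1})$.
\end{fact}

\begin{prop}\label{consequences}
\begin{enumerate}[(a)]
\item Given finite germs $g_1,\dots,g_l$ at $0\in\RR^n$, there is $r$ with the following property. If $F$ has an $r$-universal point of corank $n$ and index $m$, then for some smooth $h$ the equation $F(u)=h$ has distinct, smooth, versally unfolded solutions $u_i$ of type $g_i$ and index $m+\operatorname{ind}D^2g_i(0)$.
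\item An $r$-universal point of $F$ of corank $n$ has a neighborhood diffeomorphic to $J_{n,r}\times\cal B$, with $\cal B$ a ball in a Banach space, so that the first coordinate of a point is the $r$-jet of the reduced energy there, up to a dilation of $\RR^n$.
\end{enumerate}
\end{prop}

\pf (a) Take $s$ as in Fact \ref{det} for all the $g_i$, and distinct points $x_1,\dots,x_l\in\RR^n$. By Hermite interpolation, for large $r$ the linear map $p\mapsto(j^sp(x_i+\cdot))_i$ takes $\Pp_{n,r}$ onto $(\Pp_{n,s})^l$. By (\ref{zoom}) we may fix $\delta$ so that $p\mapsto(j^s\Phi_\delta(x_i+\cdot,p))_i$ attains every sufficiently small value at a point where it is a submersion. Choose the value $(\delta^{-r-1/2}j^sg_i(\eps\,\cdot))_i$, with $\eps>0$ small. For the corresponding $k$, the function $\Phi(\delta\,\cdot,k)$ has at $x_i$ the $s$-jet of $g_i(\eps\,\cdot)$, up to a constant. Fact \ref{det} gives the types and, with the submersion property, versality. Smoothness follows from elliptic regularity.

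(b) The reduction is defined and smooth for $k\in Y$ near $k_0$. To a point $u'$ near the universal point assign the Taylor polynomial $\tau(u')\in J_{n,r}$ of the reduction of $E_{F(u')}$ at the critical point corresponding to $u'$. The map $\tau$ has the smooth right inverse $p\mapsto u+v(0,k(p))$. It is therefore locally a projection $B\times{\cal B}\to B$, where $B$ is a small Euclidean ball in the coefficients. Each nonzero orbit of the action $p\mapsto p(t\,\cdot)$, $t>0$, crosses $\partial B$ once and transversally. Stretching along orbits identifies $B$ with $J_{n,r}$. \qed

The next proposition reduces everything to $3$-jets. Its first step is Birch's diagonalization (\cite{Bi}). Its second step refines the observation that every polynomial is stably equivalent to a cubic one (\cite{St}), by providing versality and using only one negative direction.

\begin{prop}\label{cubic}
For all $n$ and $r\ge2$ there is $N$ with the following property. Suppose that a family has a reduction $\Phi$ of index $m$ to $\RR^N$ such that $j^2\Phi(\cdot,k_0)=0$ and $k\mapsto j^3\Phi(\cdot,k)\in\Pp_{N,3}$ is a submersion at $k_0$. Then the family has an $r$-universal point of corank $n$ and index $m+1$.
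\end{prop}

\pf {\bf Step 1} \emph{Given $N'$, if $N$ is large there is a $3$-universal point of corank $N'$ and index $m$.}

We claim that for each $j$ there is $N_j$ such that any real cubic form $C$ in at least $N_j$ variables has the form $\sum c_it_i^3$ on some $j$-dimensional subspace. View $C$ as a trilinear form, assume $N_j$ known and take a subspace $U$ of dimension $N_j+1$. With enough variables, the linear equations $C(U,U,w)=0$ have a solution $w\notin U$. Apply the inductive hypothesis to $\{z\in U\,|\,C(z,w,w)=0\}$ and adjoin $w$. This proves the claim. Each form $ct^3+c't'^3$ has a nontrivial real zero, so $C$ vanishes on a subspace of dimension $N'$ if $N\ge N_{2N'}$.

Apply this to $C=j^3\Phi(\cdot,k_0)$, choosing linear coordinates $(x,y)$ with $x\in\RR^{N'}$ and $C(x,0)=0$. Fix a small $\eps>0$. For small $p\in\Pp_{N',3}$, choose $k$ smoothly in $p$ so that
\[ j^3\Phi(\cdot,k)=C+\eps|y|^2+p(x). \]
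Eliminate $y$; this is a reduction of index $0$. Since $\partial_y\Phi(x,0,k)=O(|x|^2)$, the critical point satisfies $y=O(|x|^2)$. The reduced function is thus $p(x)+O(|x|^4)$, which proves Step 1.

\smallskip
{\bf Step 2} \emph{For some $N'=N'(n,r)$, the family $(z,p)\mapsto p(z)$ on $\RR^{N'}\times\Pp_{N',3}$ has an $r$-universal point of corank $n$ and index $1$.}

Introduce a variable $y_\alpha$ for each multi-index $\alpha$ with $n$ entries and $1\le|\alpha|\le r$, and write $x_i=y_{e_i}$. For $|\alpha|\ge2$ pick $i=i(\alpha)$ with $\alpha_i>0$, and set
\[ Q(y)=\sum_{|\alpha|\ge2}(y_\alpha-x_iy_{\alpha-e_i})^2. \]
Let $\xi(y)=(1,y)\otimes(1,y)$, so that $|\xi(y)|=1+|y|^2$. Then $Q=|B\xi|^2$ for some matrix $B$. Take $\kappa>\|B\|$ and $R=(\kappa^2I-B^TB)^{1/2}$, and consider the cubic polynomials
\[ p_t(y,w,s)=|w|^2-2w\cdot R\xi(y)-s^2+2\kappa s(1+|y|^2)+\sum_\alpha t_\alpha y_\alpha. \]
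Eliminating the vector $w$ and the scalar $s$ is a reduction of index $1$, with result
\[ \kappa^2|\xi|^2-|R\xi|^2+\sum t_\alpha y_\alpha=Q(y)+\sum t_\alpha y_\alpha. \]
Next eliminate the $y_\alpha$ with $|\alpha|\ge2$, near $y=0$, $t=0$. This is a reduction of index $0$. At $t=0$ the critical point is $y_\alpha=x^\alpha$ and the reduced function vanishes identically. By (\ref{envelope}), its derivative in $t_\alpha$ is $x^\alpha$. This proves Step 2.

\smallskip
Now rescale the point given by Step 1, with $N'$ from Step 2. By (\ref{zoom}) and Lemma \ref{persist}(a), the rescaled family has an $r$-universal point of corank $n$ and index $1$ for small $\delta$. Undo the rescaling and compose the reductions. \qed

\section{Potentials with large kernels}

A potential $q\in L^\infty(M)$ is \emph{$N$-rich} if $\ker(-\Delta+q)\subset X$ has a basis $\phi=(\phi_1,\dots,\phi_N)$ such that no nonzero polynomial of degree at most $3$ vanishes on $\phi(M)\subset\RR^N$. Conditions of this kind are familiar in the realization problems cited above (\cite{PR}, \cite{DP}).

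We preserve kernels under perturbation by the transversality argument of Arnold and Colin de Verdi\`ere (\cite{Ar}, \cite{CdV}). Bounded quadratic forms are identified with self-adjoint operators.

\begin{lemma}\label{stable}
Let $T_\eps(t)$, $\eps\ge0$, be bounded quadratic forms on a Hilbert space, smooth in $t$ near $0\in\RR^D$, with $T_\eps\to T_0$ in $C^1$. Suppose that $T_0(0)$ is Fredholm with kernel $V$, and that the restrictions to $V$ of the $\partial_{t_i}T_0(0)$ span all quadratic forms on $V$. Then for each subspace $V'\subset V$ there are $t_\eps\to0$ such that $\ker T_\eps(t_\eps)$ has the dimension of $V'$ and converges to $V'$.
\end{lemma}

\pf Let $S_\eps(t)$ be the Schur complement of $T_\eps(t)$ on $V$. Then $S_\eps\to S_0$ in $C^1$, $S_0(0)=0$, and $S_0$ is a submersion at $0$. Fix a form $S'$ with kernel $V'$ and solve $S_\eps(t_\eps)=\eps S'$. The kernel of $T_\eps(t_\eps)$ is the graph of a map $V'\to V^\perp$ which tends to zero. \qed

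\begin{prop}\label{rich}
If $d\ge2$, then for all $N$ and $c\in\RR$ there is an $N$-rich potential $q\le c$.
\end{prop}

\pf We construct a well on $\RR^d$ from spherical harmonics and then shrink it into $M$.

\smallskip
{\bf Step 1} \emph{Spherical harmonics.} Let $\Hh$ be the space of harmonic homogeneous polynomials of degree $\ell=4^N$ on $\RR^{d+1}$. For $v\in\Hh$ set
\[ T(v)=\sum_{i\ge4}\int_{\RR^{d+1}}\partial_i^2(v^2)\,e^{-|x|^2}+\int_{x_2=0}v^2e^{-|x|^2}. \]
This is linear in the homogeneous polynomial $v^2$, so $T(v)=\int_{\Ss^d}w_1v^2$ for a smooth $w_1$. Harmonics of different degrees are orthogonal, so $\partial_i^2(v^2)$ may be replaced by $2(\partial_iv)^2$. Hence $V=\ker T$ consists of those $v$ which depend only on $x_1,x_2,x_3$ and vanish for $x_2=0$. Writing $x_1+ix_2=\rho e^{i\theta}$, a basis of $V$ is
\[ Y_m=\rho^m\sin(m\theta)\,p_m(\rho^2,x_3),\qquad 1\le m\le\ell, \]
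with $p_m$ a polynomial and $p_m(0,1)=1$.

The products $Y_mY_{m'}$, $m\le m'$, are linearly independent. Indeed, on $x_3=1$ their lowest order terms are $\rho^{m+m'}\sin m\theta\sin m'\theta$, and for fixed $m+m'$ these contain the distinct frequencies $m'-m$. So every quadratic form on $V$ can be written as $\int_{\Ss^d}wv^2$ with $w$ smooth.

\smallskip
{\bf Step 2} \emph{A well on $\RR^d$.} On $H^1(\Ss^d)$ consider
\[ Q_W(v)=\int_{\Ss^d}|\nabla v|^2+\Big(\frac{d(d-2)}4-W\Big)v^2. \]
Its kernel is $\Hh$ for a certain constant $W=W_0>0$. Identify $\Ss^d\smallsetminus\{-e_3\}$ with $\RR^d$ by stereographic projection, with conformal factor $\lambda=1+x_3$. The Euler--Lagrange equation of $Q_W$ becomes $-\Delta\hat v=\lambda^2W\hat v$, where $\hat v=\lambda^{(d-2)/2}v$.

Call a space with basis $v_1,\dots,v_N$ \emph{good} if the monomials of degree at most $3$ in the $\hat v_i$ are linearly independent on $O=\{x_3>0\}$. This condition is open under convergence in measure. It implies that the forms $\int wv^2$, $w\in C_c^\infty(O)$, give all quadratic forms on the space.

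The span $V'$ of $Y_4,Y_{16},\dots,Y_{4^N}$ is good. On a small circle $\rho=\text{const}$, $x_3=\sqrt{1-\rho^2}$, the function $\hat Y_{4^i}$ is a nonzero multiple of $\sin4^i\theta$. By uniqueness of expansions in base $4$, the monomials are then trigonometric polynomials of distinct degrees.

The Schur complement on $\Hh$ of $Q_{W_0+\eps w}$, divided by $-\eps$, converges to $\int wv^2$. The convergence is $C^1$ for $w$ in bounded subsets of a finite dimensional space. Lemma \ref{stable}, applied at $w=w_1$ to $V'\subset V$, gives a smooth $W>0$ for which $\ker Q_W$ is good. Now set $W$ equal to zero on a small cap around $-e_3$. This is a small perturbation of the form $Q_W$, and by Lemma \ref{stable} a small correction supported in $O$ restores a good kernel.

Put $b=\lambda\sqrt W$. This is a bounded function on $\RR^d$, positive on $O$ and supported in a ball $B$. Let $\Gamma$ be convolution with the fundamental solution of $-\Delta$. By the removable singularity theorem at $-e_3$, the functions $\hat v$, $v\in\ker Q_W$, are exactly the solutions of $-\Delta\phi=b^2\phi$ which are $O(|y|^{2-d})$ at infinity. For $d\ge3$ these are the solutions of $\phi=\Gamma(b^2\phi)$. For $d=2$ they are the solutions of $\phi=\Gamma(b^2\phi)+s$, $\int b^2\phi=0$, with $s\in\RR$.

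\smallskip
{\bf Step 3} \emph{Transfer to $M$.} Decrease $c$ so that $-\Delta+c$ is invertible, and let $G$ be its Green function. Take normal coordinates at an interior point, with volume element $\jmath(y)\,dy$, and set
\[ q_\eps(y)=c-\eps^{-2}b(y/\eps)^2/\jmath(y), \]
extended by $c$. The substitution $\sigma(y)=b(y)\phi(\eps y)$ identifies $\ker(-\Delta+q_\eps)$ with the solutions in $L^2(B)$ of $\sigma=bG_\eps(b\sigma)$, where $G_\eps$ has integral kernel $\eps^{d-2}G(\eps y,\eps y')$.

For $d\ge3$, the quotient of this kernel by that of $\Gamma$ tends uniformly to $1$. For $d=2$, $G+\frac1{2\pi}\log\operatorname{dist}$ is continuous. Thus $G_\eps=\Gamma_\eps+\kappa_\eps$, where $\Gamma_\eps\to\Gamma$ in operator norm on $L^2(B)$ and $\kappa_\eps$ is a constant kernel, equal to $0$ if $d\ge3$ and tending to $\infty$ if $d=2$. Our solutions therefore form the kernel of
\[ T_\eps=\|\sigma\|^2-\langle\Gamma_\eps(b\sigma),b\sigma\rangle-2s\int b\sigma+s^2/\kappa_\eps. \]
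The variable $s\in\RR$ and the last two terms are present only for $d=2$.

These forms converge to a Fredholm form $T_0$, whose kernel corresponds by $\sigma=b\phi$ to the solutions of Step 2. On this kernel, the derivative of $T_0$ in a direction $\dot b\in C_c^\infty(O)$ is $-2\int\dot b\,b\,\phi^2$, and such forms give all quadratic forms. By Lemma \ref{stable}, a small change of $b$ makes $\ker T_\eps$ $N$-dimensional and close to $\ker T_0$. Since goodness is open, the corresponding $q_\eps\le c$ is $N$-rich. \qed

The next construction adapts Colin de Verdi\`ere's use of complete graphs (\cite{CdV}).

\begin{prop}\label{richone}
If $d\ge3$, then for all $N$ there is an $N$-rich potential $q$ for which $-\Delta+q$ has exactly one negative eigenvalue.
\end{prop}

\pf Choose $y_1,\dots,y_J\in\RR^N$ with $\sum y_j=0$, so that no nonzero polynomial of degree at most $3$ vanishes at all of them. The space $U=\{(z\cdot y_j)_j\,|\,z\in\RR^N\}\subset\RR^J$ has dimension $N$ and is orthogonal to ${\bf1}=(1,\dots,1)$. Let $\Pi$ be the orthogonal projection onto $U^\perp$. The matrix $S^*=\Pi-2\,{\bf11}^T$ has kernel $U$, index $1$ and negative off-diagonal entries. The forms in a small closed ball around $S^*$ can be written uniquely as
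\[ S(\alpha)=\sum_{i<j}t_{ij}(\alpha_i-\alpha_j)^2-\sum_j\mu_j\alpha_j^2,\qquad t_{ij}>0. \]

Take small balls $D_j$ in the interior of $M$, with disjoint closures. Since $d\ge3$, there are tubes $D_{ij}$ with disjoint closures, each slightly overlapping $D_i$ and $D_j$ and avoiding the other balls. We arrange that the tubes, and the union of all balls and tubes, are Lipschitz domains. Let $c_{ij}>0$ be the least Dirichlet integral on $D_{ij}$ of a function equal to $0$ on $D_{ij}\cap D_i$ and to $1$ on $D_{ij}\cap D_j$. For $\alpha\in\RR^J$ fix $a_\alpha\in H_0^1(M)$, linear in $\alpha$, which equals $\alpha_j$ on $D_j$ and has least Dirichlet integral on each tube.

Let $\chi_j,\chi_{ij}$ be smooth cutoffs, with values in $[0,1]$, equal to $1$ on $D_j,D_{ij}$. Set
\[ \sigma=\eps+\eps^{-1}\sum\chi_j+\sum\frac{t_{ij}}{c_{ij}}\chi_{ij},\qquad
Q(a)=\int_M\sigma|\nabla a|^2-\sum_j\frac{\mu_j}{|D_j|}\int_{D_j}a^2. \]
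Choose the supports so tight, depending on $\eps$, that $Q(a_\alpha)\to S(\alpha)$ uniformly in $S$ as $\eps\to0$. By the Poincar\'e inequality, for small $\eps$ the form $Q$ is coercive on the functions in $H^1_0(M)$ with mean zero on every $D_j$. So $Q$ has the index and nullity of
\[ S_\eps(\alpha)=\min\{Q(a)\,|\,a\text{ has mean }\alpha_j\text{ on }D_j\text{ for all }j\}. \]
The same inequality shows that $\int\sigma|\nabla a|^2$ is bounded along minimizers. They therefore converge to $\alpha_j$ in $H^1(D_j)$ and are bounded in $H^1(D_{ij})$. Weak lower semicontinuity gives $S_\eps\to S$. The argument applies along convergent sequences of forms $S$, so the continuous maps $S\mapsto S_\eps$ converge uniformly to the identity. By Brouwer's theorem, for small $\eps$ some $S$ gives $S_\eps=S^*$.

The substitution $v=\sqrt\sigma\,a$ turns $Q$ into $\int|\nabla v|^2+qv^2$, where
\[ q=\frac{\Delta\sqrt\sigma}{\sqrt\sigma}-\sum_j\frac{\mu_j1_{D_j}}{|D_j|\,\sigma}. \]
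The index is $1$. The kernel of $Q$ has a basis $a=(a_1,\dots,a_N)$ which is close to $y_j$ in $L^2(D_j)$. On the central parts of the balls $\sigma$ has the common value $\eps+\eps^{-1}$. So a constant multiple of $\sqrt\sigma\,a$ takes values close to every $y_j$, and $q$ is $N$-rich. \qed

\section{The right-hand side controls the cubic terms}

Richness does not immediately give the hypothesis of Proposition \ref{cubic}. A change in $u$ moves the eigenfunctions, and for quadratic $f$ this nonlocal effect is the only way to change the cubic part of the energy. Discontinuities in $u$ make the problem local.

\begin{prop}\label{jump}
Let $q$ be $N$-rich, with values in a compact subset of the interior of $f'(\RR)$. There is $u\in L^\infty(M)$ such that $L_u$ has the index and nullity of $-\Delta+q$ and, for the reduction $\Phi$ of $\Psi_u$ to $\ker L_u$ at $(0,0)$, the map $k\mapsto j^3\Phi(\cdot,k)$ is a submersion at $0$.
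\end{prop}

\pf On the nonempty set $\{f''\ne0\}$ let $\beta=f'''/f''$. If $\beta$ is not constant, choose $a,b$ in this set with $\beta(a)\ne\beta(b)$. Otherwise $f''(t)=Ce^{\beta t}$ on all of $\RR$, with $C\neq0$, and we choose any $a\ne b$.

Take finitely many interior points $z_j\in M$ such that
\begin{equation}\label{points}
\text{no nonzero polynomial of degree}\le3\text{ vanishes at all the }\phi(z_j).
\end{equation}
Use normal coordinates on the ball of radius $\eps$ about each $z_j$. Let $u=b$ on the positive orthant of this ball and $u=a$ on the rest of it, and replace $q$ by $f'(u)$ on the balls. This is a small perturbation of the form $\int|\nabla v|^2+qv^2$ on $H^1_0$.

The products $\phi_i\phi_l$, $i\le l$, are linearly independent on the complement of the points $z_j$. By Lemma \ref{stable}, a uniformly small correction supported away from the balls restores the nullity $N$, and hence the index. By elliptic estimates the new kernel is uniformly close to the old one, so (\ref{points}) persists. We keep the names $q$ and $\phi$, with $\phi$ orthonormal. Outside the balls set $u=\min\{t\in I\,|\,f'(t)=q\}$, where $I$ is a large compact interval. Then $q=f'(u)$. Put $V=\ker L_u$.

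Let $\pi(v)=(\int\phi_iv)_i$ and expand
\[ v(x,0)=\sum x_i\phi_i+\tfrac12\sum x_ix_j\psi_{ij}+\tfrac16\sum x_ix_jx_l\psi_{ijl}+O(|x|^4), \]
with symmetric coefficients $\psi_{ij},\psi_{ijl}\in X$ orthogonal to $V$. We must show that the coefficients are independent. Suppose that $\sum B_{ij}\psi_{ij}+\sum A_{ijl}\psi_{ijl}=0$ for symmetric tensors $A,B$, which we also regard as polynomials. It suffices to prove $A=B=0$.

Differentiating the relation $F_u(v(x,0))\in V$ twice gives
\begin{equation}\label{eqs}
\Delta\phi_i=q\phi_i,\qquad \Delta\psi_{ij}=q\psi_{ij}+f''(u)\phi_i\phi_j+\lambda_{ij}(\phi),
\end{equation}
with $\lambda_{ij}$ linear. Differentiate three times and apply $L_u$ to the assumed relation. On the balls we obtain
\begin{equation}\label{rel}
\beta(u)A(\phi)+R=\frac{\lambda(\phi)}{f''(u)},\qquad R=3\sum A_{ijl}\phi_i\psi_{jl}+B(\phi),
\end{equation}
with $\lambda$ linear. If $A=0$, then (\ref{points}) and (\ref{rel}) give $B=0$. It remains to prove $A=0$.

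Write $[\,\cdot\,]$ for the jump across an open face of an orthant. The functions $\phi_i,\psi_{ij}$ are $C^1$ on $M$. By transmission regularity (differentiate (\ref{eqs}) tangentially) they are smooth up to each open face from either side. An identity between continuous functions on a face extends to the vertex $z_j$. The jump of (\ref{rel}) is $[\beta]A(\phi)=[1/f'']\lambda(\phi)$. By (\ref{points}),
\[ [\beta]\,A=0,\qquad[1/f'']\,\lambda=0. \]
This settles the case of nonconstant $\beta$. In the remaining cases $[q]\ne0$ and $[f'']=\beta[q]$, and (\ref{eqs}) gives
\[ [\Delta A(\phi)]=3[q]A(\phi),\qquad[\Delta R]=2[q]R+3\beta[q]A(\phi). \]
If $\beta\ne0$, then $\lambda=0$ and $R=-\beta A(\phi)$. The jump of the Laplacian of this identity gives $4\beta[q]A(\phi)=0$, so $A=0$.

Finally let $\beta=0$, so that $f''=C$ and $CR=\lambda(\phi)$. The jump of the Laplacian gives $2CR=\lambda(\phi)$ on the faces. Hence $\lambda=0$, and $R=0$ on the balls. Collect the $\phi_i$ and $\psi_{ij}$ in a vector $\chi$, and write $R=\langle\chi,\chi\rangle$ for a constant symmetric bilinear form. Equation (\ref{eqs}) reads $\Delta\chi=q\chi+s$ with $s\in C^1$, and
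\[ \langle s,\chi\rangle=S_3+S_2, \]
where $S_3=\frac32CA(\phi)$ and $S_2$ is a quadratic form in $\phi$. Differentiating $R=0$ twice, on either side of a face, yields
\begin{equation}\label{second}
\langle\chi,\nabla^2_{\nu\nu}\chi\rangle=-\langle\partial_\nu\chi,\partial_\nu\chi\rangle,\qquad
\langle\nabla\chi,\nabla\chi\rangle=-S_3-S_2.
\end{equation}
Here $\nu$ is the unit normal to the face, and derivative indices are contracted with the metric. Since $q$ is constant on each side, Bochner's formula gives
\[ \tfrac12\Delta\langle\nabla\chi,\nabla\chi\rangle=\langle\nabla^2\chi,\nabla^2\chi\rangle+q\langle\nabla\chi,\nabla\chi\rangle+\text{continuous terms}. \]
As $\chi$ is $C^1$, we have $[\nabla^2\chi]=[q]\,\chi\,\nu\otimes\nu$. Take jumps in Bochner's formula, use (\ref{second}) and $R=0$, and divide by $[q]$:
\[ -\tfrac12(3S_3+2S_2)=-2\langle\partial_\nu\chi,\partial_\nu\chi\rangle-S_3-S_2. \]
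Thus $\langle\partial_\nu\chi,\partial_\nu\chi\rangle=S_3/4$ on every face. At $z_j$ the normals of the $d$ faces form an orthonormal basis. Summing over them and using (\ref{second}) gives $(1+d/4)S_3+S_2=0$ at every $z_j$. By (\ref{points}), $A=0$. \qed

\section{The jet monodromy map}

Now let $d=1$ and fix $r\ge2$. For a step function $u$ on $[0,T]$, the flow of
\begin{equation}\label{flow}
\dot x=y,\qquad\dot y=f(u(t)+x)-f(u(t))
\end{equation}
preserves area and fixes the origin. Let $\mu^r(u)$ be the $r$-jet at the origin of its time $T$ map. Its linear part is the monodromy matrix used in \cite{BST}.

Let $\Hh_j$ be the space of forms of degree $j$ in $(x,y)$. The space $\fg=\Hh_2\oplus\dots\oplus\Hh_{r+1}$, with the truncated Poisson bracket, is the Lie algebra of a connected group of $r$-jets $G=SL(2,\RR)\ltimes\Nn$, where $\Nn$ is nilpotent and simply connected. Each $\Hh_j$ is a nontrivial irreducible $SL(2,\RR)$-module. Hence $[\fg,\fg]=\fg$ and $\{\Hh_3,\Hh_j\}=\Hh_{j+1}$. So $\Hh_3$ generates the Lie algebra of $\Nn$, and $[\Nn,\Nn]$ consists of the elements of $G$ with the $2$-jet of the identity. On a step $u=a$ the Hamiltonian of (\ref{flow}) has jet
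\[ H_a=\tfrac12y^2-\tfrac12f'(a)x^2-\tfrac16f''(a)x^3-\cdots\in\fg, \]
so that $\mu^r(u)\in G$.

We use two known results. The argument is in the spirit of \cite{BJKS}; see \cite{KPS} for approximate controllability of mechanical systems.

\begin{fact}[Krener \cite{Kr}]\label{krener}
If a set generates the Lie algebra of a Lie group, it contains elements $Z_1,\dots,Z_D$ (with repetitions allowed) such that $(t_i)\mapsto\exp(t_DZ_D)\cdots\exp(t_1Z_1)$ is a submersion at some point with all $t_i>0$.
\end{fact}

\begin{fact}[Abels and Vinberg \cite{AV}]\label{av}
If a closed subsemigroup of a simply connected nilpotent Lie group is not a subgroup, then some continuous homomorphism of the group onto $\RR$ is nonnegative on it.
\end{fact}

\begin{prop}\label{onto}
Suppose that $f'$ is negative and nonconstant on an open interval $I$. Then every element of $G$ equals $\mu^r(u)$ for some $T$ and some step function $u:[0,T]\to I$.
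\end{prop}

\pf We first show that the $H_a$, $a\in I$, generate $\fg$. It suffices to do so in the quotient $\Hh_2\oplus\Hh_3$. The subalgebra they generate maps onto $\Hh_2$, because $f'$ is nonconstant. By irreducibility it either contains $\Hh_3$, and we are done, or is the graph of a cocycle $\Hh_2\to\Hh_3$. In the second case Whitehead's lemma gives $K\in\Hh_3$ with
\[ (y\partial_x+f'(a)x\partial_y)K=f''(a)x^3\quad\text{for all }a\in I. \]
Using two values of $f'$, both $y\partial_xK$ and $x\partial_yK$ are multiples of $x^3$. This forces $K=0$, so $f''=0$ on $I$, a contradiction.

The jets $\mu^r(u)$ form a semigroup $\cal S$. By Fact \ref{krener} its interior ${\cal S}^\circ$ is nonempty, and clearly ${\cal S}{\cal S}^\circ\subset{\cal S}^\circ$. Since $f'<0$, the linearized flows are periodic. So the image of $\cal S$ in $SL(2,\RR)$ is a subgroup with interior, hence all of $SL(2,\RR)$. It follows that ${\cal S}^\circ$ contains an element $z\mapsto-z+Q(z)+\cdots$ with $Q$ quadratic. Its square has the $2$-jet of the identity.

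The open subsemigroup ${\cal T}={\cal S}^\circ\cap\Nn$ of $\Nn$ therefore meets $[\Nn,\Nn]$, and every homomorphism of $\Nn$ onto $\RR$ changes sign on it. By Fact \ref{av} its closure is a subgroup with interior, so $\cal T$ is dense in $\Nn$. Then $\cal T$ meets ${\cal T}^{-1}$, so ${\cal S}^\circ$ contains the identity. As $G$ is connected, ${\cal S}=G$. \qed

\begin{prop}\label{odeuniv}
Let $M$ be a circle (resp.\ an interval) and let $f$ be steep. Then, for every $r\ge2$, $F$ has an $r$-universal point of corank $2$ (resp.\ $1$).
\end{prop}

\pf Set $f_j(x)=\omega_j^{-2}s_j^{-1}(f(a_j+s_jx)-f(a_j))$. These functions converge on $I=(-1,1)$ to some $f_\infty$ satisfying the hypothesis of Proposition \ref{onto}. Let $\ell$ be the length of $M$. The substitution $u(t)=a_j+s_j\tilde u(\omega_jt)$ turns $F$, up to an affine change in the range, into the operator with nonlinearity $f_j$ on a circle or interval of length $\omega_j\ell$.

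The elements $(H_a,1)$ associated with $f_\infty$ generate $\fg\oplus\RR$, because $[\fg,\fg]=\fg$. By Fact \ref{krener} there is a step function for which the pair (jet monodromy, total length) depends submersively on the lengths of the steps.

The first components of the elements of $G$ span $\Pp_{2,r}$, as one sees by composing the shears $(x+y^i,y)$ with linear maps. Using Proposition \ref{onto}, prolong the step function so that the jet of the flow passes through finitely many elements whose first components span $\Pp_{2,r}$, and ends at the identity. Let $T$ be the total length.

Choose integers $n_j$ with $T_j=\omega_j\ell/n_j\to T$. For large $j$, a small change in the lengths of the initial steps gives a step function of length $T_j$ whose jet monodromy for $f_j$ is the identity. The spanning property persists. Repeat this function $n_j$ times to obtain $u$ on $[0,\omega_j\ell]$. From now on the nonlinearity is $f_j$.

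Let $w(z)=\sum_{1\le|\alpha|\le r}w_\alpha(t)z^\alpha$ be the Taylor polynomial, in the initial condition $z\in\RR^2$, of the component $x(t)$ of the solution of (\ref{flow}). By the spanning property the functions $w_\alpha$ are linearly independent. Since $\mu^r(u)$ is the identity, they satisfy periodic boundary conditions. For the interval, restrict to $z=(0,z_2)$; the remaining coefficients vanish at both ends.

In either case $w(z)\in X$, $F_u(w(z))=O(|z|^{r+1})$, and the linear coefficients form a basis of $\ker L_u$. Reduce $\Psi_u$ to this kernel. The map $z\mapsto\pi(w(z))$ is a local diffeomorphism, and the inverse function theorem gives $w(z)=v(\pi(w(z)),0)+O(|z|^{r+1})$. Hence $j^r\Phi(\cdot,0)=0$, and the Taylor coefficients of $v(\cdot,0)$ of degrees $1,\dots,r$ are independent. Thus $(0,0)$ is $r$-universal for $\Psi_u$, and Lemma \ref{persist}(b) applies. \qed

\section{Proof of the main theorems}

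{\noindent\bf Proof of Theorem \ref{main}: }
Clearly (c) implies (b). If $f'\ge-\Lambda$, the corank of any $u$ is at most the number of eigenvalues of $-\Delta$ not exceeding $\Lambda$. The finite germ $x_1^3+\dots+x_n^3$ has corank $n$, so (b) implies (a).

Assume (a). Add squares so that all the $g_i$ have the same number $n\ge1$ of variables. Take $r$ from Proposition \ref{consequences}(a) and $N$ from Proposition \ref{cubic}. For $c<\sup f'$, Proposition \ref{rich} gives an $N$-rich potential $q\le c$. By (a), its values lie in a compact subset of the interior of $f'(\RR)$. Proposition \ref{jump} gives $u\in L^\infty(M)$ for which $\Psi_u$ satisfies the hypotheses of Proposition \ref{cubic}; the $2$-jet vanishes because we reduce to the kernel. So $\Psi_u$ has an $r$-universal point of corank $n$, and by Lemma \ref{persist}(b) so does $F$. Proposition \ref{consequences}(a) gives (c). \qed

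The potential in this proof depends on $f$ only through $c$. So, given $M$, $c$ and $g_1,\dots,g_l$, there is $\Lambda$ such that the conclusion of (c) holds for every smooth $f$ with $f'(\RR)\supset[-\Lambda,c]$. This covers $x^3-\lambda x$ and $\lambda\sin x$ for large $\lambda$, as well as convex asymptotically linear nonlinearities which cross sufficiently many of the lowest eigenvalues.

\medskip
{\noindent\bf Proof of Theorem \ref{index}: }
Represent each $g_i$ by a germ with zero Hessian. Add $m_i-2$ negative squares, and enough positive squares to equalize the numbers of variables. Repeat the previous proof with Proposition \ref{richone} in place of Proposition \ref{rich}, which is allowed because $f'$ is surjective. The universal point has index $1+1=2$, so $u_i$ has index $m_i$.

For optimality, let $f(x)=x^2$. A point of index $0$ has corank at most $1$, since the first eigenvalue is simple. Let $u$ have index $1$ and type $x_1^4+\dots+x_n^4$. We show that $n\le7$, by a fourth moment computation of a kind familiar for diffusion operators (\cite{BGL}).

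Write $L=L_u$ and $V=\ker L$, and let $Q$ be the form of $L$. The cubic term $\frac13\int\phi^3$ of the reduced energy vanishes on $V$. So for $\phi\in V$ we can solve $L\zeta=\phi^2$, and the quartic term is $-\frac12Q(\zeta)$. Hence $Q(\zeta)\le0$.

Since $L$ has a negative eigenvalue, sub- and supersolutions give $\psi\in X$, positive in the interior, with $L\psi=-\psi^2$. Put $Z=\int\psi^3$ and $\langle b\rangle=Z^{-1}\int\psi^3b$. We have $Q(\psi)=-Z$, so $Q$ is nonnegative on the $Q$-orthogonal complement of $\psi$. For nonzero $\phi\in V$ the quotient $a=\phi/\psi$ is bounded, by Hopf's lemma. Normalize so that $\langle a^2\rangle=1$, and put $\kappa=\langle a^4\rangle$. For polynomials $b,b'$ in $a$,
\[ Q(\psi b,\psi b')=\int\psi^2\nabla b\cdot\nabla b'-Z\langle bb'\rangle. \]
From $Q(\phi,\psi a^3)=0$ we get $3\int\psi^2a^2|\nabla a|^2=Z\kappa$. The functions $\eta=\psi(a^2-1)$ and $\xi=\zeta+\psi$ are $Q$-orthogonal to $\psi$, and $L\xi=\psi^2(a^2-1)$. Therefore
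\[ Q(\eta)=Z(\kappa+3)/3,\qquad Q(\xi,\eta)=Z(\kappa-1),\qquad Q(\xi)=Q(\zeta)+Z\le Z. \]
The Cauchy--Schwarz inequality gives $3(\kappa-1)^2\le\kappa+3$, so $\kappa\le7/3$.

Now take a basis $a_1,\dots,a_n$ of $\psi^{-1}V$ with $\langle a_ia_j\rangle=\delta_{ij}$. The average of $\kappa$ over the unit sphere of this space is
\[ \frac3{n(n+2)}\Big\langle\big(\textstyle\sum a_i^2\big)^2\Big\rangle\ge\dfrac{3n}{n+2}. \]
Thus $3n/(n+2)\le7/3$, that is, $n\le7$. \qed

{\noindent\bf Proof of Theorem \ref{ode}: }
The kernel of $L_u$ has dimension at most $2$ on a circle and at most $1$ on an interval. Conversely, a finite germ of admissible corank is stably equivalent to one in exactly $2$ (resp.\ $1$) variables. Apply Propositions \ref{odeuniv} and \ref{consequences}(a). \qed

\end{document}
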